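\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\Ent}{\mathcal E}
\begin{document}
\title{{\Large\bf The Scarcity of Uniformly Bounded Eigenfunctions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{minipage}{14cm}{\bf Abstract.}
Rudin's problem on uniformly bounded homogeneous orthonormal bases is now solved, and so is its real analogue on $S^d$ for $d\ge3$. The remaining case is $S^2$, where nothing better than the random bound $\sqrt{\log N}$ is known. We prove an entropy bound for the bounded functions in an arbitrary reproducing kernel space, in terms of the third moment of the kernel. On every closed manifold of dimension $d\ge2$, it shows that the functions with frequencies in $[\lambda,\lambda+1]$, $\|f\|_2\le1$ and $\|f\|_\infty\le A$ have $\varepsilon$-entropy at most
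\[
C\varepsilon^{-2}\lambda^{\,d-1-\varepsilon^2/(1600A^2)}.
\]
Thus $\sqrt{\log\lambda}$ is the exact order at which bounded functions become abundant. We also give an explicit eigenbasis of $L^2(S^2)$ that is uniformly bounded outside each neighborhood of the equator. We do not decide whether $S^2$ has a uniformly bounded eigenbasis.
\end{minipage}

\section{Introduction}

Let $(X,\mu)$ be a probability space, and let $E$ be an $n$-dimensional subspace of $L^2(\mu)$ consisting of bounded real functions. If $Y_1,\dots,Y_n$ is an orthonormal basis of $E$, the orthogonal projection $\Pi$ onto $E$ has the reproducing kernel
\[
K(x,y)=\sum_{i=1}^nY_i(x)Y_i(y).
\]
For $A>0$, set
\[
\F(A)=\{f\in E:\ \|f\|_2\le1,\ \|f\|_\infty\le A\}.
\]
Let $\Ent(A,\varepsilon)$ be the logarithm of the largest cardinality of a subset of $\F(A)$ whose mutual $L^2$ distances are at least $\varepsilon$. Comparison of volumes gives
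\begin{equation}\label{eq:trivial}
\Ent(A,\varepsilon)\le n\log(3/\varepsilon),\qquad 0<\varepsilon\le1.
\end{equation}

Rudin \cite{Rudin} asked for a uniformly bounded orthonormal basis of homogeneous polynomials in the Hardy space of the unit ball of $\mathbb C^d$. Bourgain \cite{B85,B16} found one for $d=2,3$. The general case was settled by Wang, Zhang and Zhu \cite{WZZ} and by Gon\c calves, Ferreira and Radziwi\l\l\ \cite{GFR}, and it has been extended to positive line bundles \cite{Sections}. In the holomorphic setting bounded functions are abundant. Indeed, every signed sum of peak functions centered at well separated points is bounded; see \cite{RW,Shiffman}. This gives entropy proportional to the dimension, with $A$ independent of the degree.

The real form of the problem concerns the space $\mathcal H_N(S^d)$ of spherical harmonics of degree $N$, and goes back to Toth and Zelditch \cite{TZ}. Random bases satisfy the bound $C\sqrt{\log N}$, by Burq and Lebeau \cite{BL}. He, Wang, Zhang and Zhu \cite{HWZZ} obtained uniformly bounded bases for all $d\ge3$. Dai and Ran \cite{DR} obtained them for odd $d\ge3$ and for the sums $\mathcal H_N(S^2)\oplus\mathcal H_{N+2}(S^2)$. For a single degree on $S^2$, even one bounded sequence is unknown. Bourgain \cite{B16} and Han \cite{Han} showed that such a sequence would follow from a point configuration whose existence is itself open; see also \cite{DZ}.

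These real constructions all rely on special families of Gaussian beams. It is natural to ask whether a softer method could replace them and reach $S^2$. The methods of Spencer \cite{Spencer} and Gluskin \cite{Gluskin}, for example, remove the factor $\sqrt{\log N}$ from the supremum norm of a random trigonometric polynomial, and they produce exponentially many bounded polynomials. Our main result rules out such abundance whenever the reproducing kernel is not localized.

\begin{theorem}\label{thm:main}
Let $1\le\Lambda\le D$, and suppose that
\begin{equation}\label{eq:hyp}
\sup_{x\in X}K(x,x)\le D,\qquad
\iint|K(x,y)|^3\,d\mu(x)\,d\mu(y)\le\frac{D^2}{\Lambda}.
\end{equation}
Then, for all $A\ge1$ and $0<\varepsilon\le1$,
\[
\Ent(A,\varepsilon)\le250\,\varepsilon^{-2}D\,\Lambda^{-\varepsilon^2/(400A^2)}.
\]
\end{theorem}

The first condition in \eqref{eq:hyp} always implies the second with $\Lambda=1$. For the kernels of Rudin's problem one can only take $\Lambda$ bounded in terms of $d$. For Laplace eigenfunctions, $\Lambda$ is a power of the frequency.

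Let $M$ be a closed Riemannian manifold of dimension $d\ge2$, with normalized volume $\mu$. For $1\le W\le\lambda$, let $E_{\lambda,W}$ be the span of the real eigenfunctions of $\sqrt{-\Delta}$ with eigenvalue in $[\lambda,\lambda+W]$. Fix $a>0$, and call the window \emph{full} if
\[
\dim E_{\lambda,W}\ge a\lambda^{d-1}W.
\]
For small $a$, Weyl's law shows that all windows with $W\ge W_0(M)$ are full. So is $\mathcal H_N(S^d)$, which equals $E_{\lambda,1}$ with $\lambda=\sqrt{N(N+d-1)}$.

\begin{cor}\label{cor:windows}
For $E=E_{\lambda,W}$, $A\ge1$ and $0<\varepsilon\le1$,
\begin{equation}\label{eq:windows}
\Ent(A,\varepsilon)\le C_M\,\varepsilon^{-2}\lambda^{d-1}W
\left(\frac W\lambda\right)^{\varepsilon^2/(1600A^2)}.
\end{equation}
Moreover, let $E_j=E_{\lambda_j,W_j}$ be full windows with $\lambda_j/W_j\to\infty$, and let $A_j\ge1$. Then the following are equivalent:
\begin{enumerate}
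\item[\textup{(i)}] $\displaystyle\liminf_{j\to\infty}\frac{A_j}{\sqrt{\log(\lambda_j/W_j)}}>0$;
\item[\textup{(ii)}] there is $\varepsilon>0$ such that, for all large $j$, the space $E_j$ satisfies $\Ent(A_j,\varepsilon)\ge\varepsilon\dim E_j$.
\end{enumerate}
\end{cor}

The construction in \cite{WZZ} starts from a single bounded polynomial, obtained by attaching phases to the members of an orthonormal basis. For real eigenfunctions this step is impossible for almost every subset of any basis.

\begin{cor}\label{cor:phases}
There are $c,C>0$, depending only on $M$ and $a$, with the following property. Let $E_{\lambda,W}$ be a full window of dimension $n$ with $\lambda/W\ge C$, and let $Y_1,\dots,Y_n$ be any orthonormal basis of its complexification. Then all but at most $2^{3n/4}$ sets $S\subset\{1,\dots,n\}$ satisfy
\[
\min_{|\omega_j|=1}\Big\|\sum_{j\in S}\omega_jY_j\Big\|_\infty
\ge c\sqrt{n\log(\lambda/W)}.
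\]
\end{cor}

For $\mathcal H_N(S^d)$ this order is sharp, since random signs give $C\sqrt{n\log N}$ for every $S$. By contrast, Spencer's theorem gives signs with the bound $C\sqrt n$ for every subset of $\{e^{it},\dots,e^{int}\}$.

In the positive direction, the difficulty on $S^2$ can be confined to a single great circle.

\begin{theorem}\label{thm:local}
There is a real orthonormal basis of $L^2(S^2)$ consisting of spherical harmonics, given by \eqref{eq:basis} below, such that for every $\eta>0$ all its members satisfy
\[
|u(x)|\le C_\eta\qquad\text{whenever }|x_3|\ge\eta.
\]
\end{theorem}

These results fall short of solving the problem of Toth and Zelditch on $S^2$. They show that a construction which beats the order $\sqrt{\log N}$ must produce very few functions. They do not exclude Bourgain's proposal, which uses only about $\sqrt N$ Gaussian beams.

The proof of Theorem~\ref{thm:main} shows that a bounded function can be identified through very strong noise. Given $f$ with $\|f\|_\infty\le1$, we choose a polynomial $p(x,u)$ in $u$ such that $p(x,f(x))$ is close to $f(x)$ in $L^1$, while $\partial_up(x,f(x))$ has almost no low frequencies. This is possible because $f$ is bounded. Stein's identity would forbid it if the values of $f$ were locally Gaussian. We then add a large Gaussian element of $E$ to $f$. The choice of $p$ suppresses the term that is linear in the noise, and the third moment of $K$ controls all higher terms. Hence $\Pi p(\cdot,f)$ can be recovered from the noisy function, and this is possible for only a few well separated $f$.

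Several of the ingredients are known. Hermite polynomials are a standard way to remove the bias caused by Gaussian noise; see \cite{CL}. Counting by shifts of a Gaussian measure appears in the work of Kuelbs and Li \cite{KL}. That large entropy forces Gaussian behavior of eigenvectors is the theme of Backhausz and Szegedy \cite{BS} for regular graphs. The implication (i)$\Rightarrow$(ii) in Corollary~\ref{cor:windows} is Gluskin's argument \cite{Gluskin}.

Section~\ref{sec:pre} contains the lemmas. Theorem~\ref{thm:main} and its corollaries are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:local} in Section~\ref{sec:local}.

\section{Preliminaries}\label{sec:pre}

In the first three lemmas we assume \eqref{eq:hyp} and put $\kappa=\Lambda^{-1/4}$. Note that $|K(x,y)|\le D$ and $n\le D$. Let $T$ be the integral operator on $L^2(\mu)$ with kernel $K(x,y)^2/D$.

\begin{lemma}\label{lem:V}
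There is a subspace $V\subset L^2(\mu)$ containing the constants, with $\dim V\le2D\Lambda^{-1/2}$, whose orthogonal projection $P$ satisfies
\[
\langle Tb,b\rangle\le\|Pb\|_2^2+\kappa\|b\|_2^2,\qquad b\in L^2(\mu).
\]
\end{lemma}

\begin{proof}
The operator $T$ is positive semidefinite, because $K(x,y)^2=\sum_{i,j}(Y_iY_j)(x)(Y_iY_j)(y)$. Since $\int K(x,y)^2\,d\mu(y)=K(x,x)\le D$, Schur's test gives $\|T\|\le1$. By \eqref{eq:hyp},
\[
\operatorname{tr}T^2=\frac1{D^2}\iint K^4\le\frac1D\iint|K|^3\le\frac D\Lambda.
\]
Hence at most $D/(\Lambda\kappa^2)=D\Lambda^{-1/2}$ eigenvalues exceed $\kappa$. Let $V$ be spanned by the corresponding eigenfunctions and the constants. The bound on $\dim V$ follows because $D\Lambda^{-1/2}\ge1$, and the inequality follows from the spectral theorem.
\end{proof}

The next lemma inverts an arbitrary weight approximately, as far as $V$ can detect, using a short list of functions.

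\begin{lemma}\label{lem:weights}
There is a finite set $\mathcal B$ of measurable functions $X\to[0,1]$, with
\[
\log\#\mathcal B\le6D\Lambda^{-1/4},
\]
such that the following holds. If $w$ is measurable and $1\le w\le R$, then some $\beta\in\mathcal B$ satisfies
\[
\|P(1-\beta w)\|_2\le(1+R)\kappa^{1/2}.
\]
\end{lemma}

\begin{proof}
Write $[t]=\min\{1,\max\{0,t\}\}$. Choose a $\kappa^{1/2}$-net $\mathcal N$ in the ball of radius $\kappa^{-1/2}$ in $V$, with $\#\mathcal N\le(3/\kappa)^{\dim V}$, and set $\mathcal B=\{[\psi]:\psi\in\mathcal N\}$. Since $\log(3/\kappa)\le3/\kappa$, Lemma~\ref{lem:V} gives the bound on $\#\mathcal B$.

Given $w$, consider
\[
J(\beta)=\|P(1-\beta w)\|_2^2+\kappa\int w\beta^2\,d\mu,\qquad0\le\beta\le1.
\]
This is a continuous convex functional on a weakly compact convex subset of $L^2(\mu)$, so it has a minimizer $\beta_0$. Put $\psi_0=\kappa^{-1}P(1-\beta_0w)$. Since $J(\beta_0)\le J(1/w)\le\kappa$, we have
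\begin{equation}\label{eq:min}
\|P(1-\beta_0w)\|_2\le\kappa^{1/2},\qquad\|\psi_0\|_2\le\kappa^{-1/2}.
\end{equation}
The first order condition for a minimum is
\[
\int w(\beta_0-\psi_0)(\beta-\beta_0)\,d\mu\ge0,\qquad0\le\beta\le1.
\]
For $\beta=[\psi_0]$, we have $(\beta_0-\psi_0)(\beta-\beta_0)\le-(\beta-\beta_0)^2$ pointwise. Therefore $\beta_0=[\psi_0]$ almost everywhere.

Choose $\psi\in\mathcal N$ with $\|\psi-\psi_0\|_2\le\kappa^{1/2}$, and let $\beta=[\psi]$. Then $\|(\beta-\beta_0)w\|_2\le R\kappa^{1/2}$, and the assertion follows from \eqref{eq:min}.
\end{proof}

Let $\gamma_1,\dots,\gamma_n$ be independent standard Gaussian variables, and set
\[
g=D^{-1/2}\sum_{i=1}^n\gamma_iY_i,\qquad s(x)=\frac{K(x,x)}D.
\]
Then $\EE\,g(x)g(y)=K(x,y)/D$. The Hermite polynomials with variance $s$ are $H_j(v;s)=\exp(-\frac s2\partial_v^2)v^j$. Their generating function is $e^{tv-st^2/2}$, which gives
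\begin{equation}\label{eq:wick}
\EE\big[H_i(g(x);s(x))\,H_j(g(y);s(y))\big]
=\delta_{ij}\,j!\left(\frac{K(x,y)}D\right)^j.
\end{equation}

\begin{lemma}\label{lem:count}
Let $\tau>0$, and let $f_1,\dots,f_m\in E$ satisfy $\|f_i\|_2\le r$. Suppose that $U_1,\dots,U_m\subset E$ are disjoint Borel sets with $\PP(f_i+\tau g\in U_i)\ge\frac12$ for every $i$. Then $m\le4\exp(Dr^2/\tau^2)$.
\end{lemma}

\begin{proof}
The density of the law of $f_i+\tau g$ with respect to the law of $\tau g$ has second moment $\exp(D\|f_i\|_2^2/\tau^2)$. By the Cauchy--Schwarz inequality,
\[
\tfrac14\le\PP(\tau g\in U_i)\exp(Dr^2/\tau^2).
\]
Summing over $i$ proves the lemma.
\end{proof}

We now turn to spectral windows. Put $p_d=\frac{2(d+1)}{d-1}$. The estimates of H\"ormander and Sogge \cite[Theorem~5.1.1]{Sogge} state that, for $\lambda\ge1$ and $h\in E_{\lambda,1}$,
\begin{equation}\label{eq:sogge}
\|h\|_\infty\le C\lambda^{\frac{d-1}2}\|h\|_2,\qquad
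\|h\|_{p_d}\le C\lambda^{1/p_d}\|h\|_2.
\end{equation}

\begin{lemma}\label{lem:kernel}
There are $C_1\ge1$ and $0<c_1\le1$, depending only on $M$, such that $E_{\lambda,W}$ satisfies \eqref{eq:hyp} with
\[
D=C_1\lambda^{d-1}W,\qquad\Lambda=\max\{1,c_1(\lambda/W)^{1/4}\}.
\]
\end{lemma}

\begin{proof}
Split the window into at most $2W$ windows of length at most one. By the Cauchy--Schwarz inequality, \eqref{eq:sogge} holds on $E_{\lambda,W}$ with an extra factor $CW^{1/2}$. The first estimate then gives $K(x,x)\le D$.

Write $p=p_d$ and apply the second estimate to $K(x,\cdot)$, whose $L^2$ norm is at most $D^{1/2}$. Since $\frac p2-1=\frac2{d-1}$, we obtain
\[
\int|K(x,y)|^p\,d\mu(y)\le C\lambda W^{p/2}D^{p/2}\le C\,\frac W\lambda\,D^{p-1}.
\]
Fix $x$, and set $d\nu=D^{-1}K(x,\cdot)^2\,d\mu$ and $h=|K(x,\cdot)|/D$. Then $\nu$ has mass at most one, $0\le h\le1$, and
\[
\int h^{\frac4{d-1}}\,d\nu\le C\,\frac W\lambda.
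\]
As $\frac4{d-1}\le4$, H\"older's inequality gives
\[
\frac1{D^2}\int|K(x,y)|^3\,d\mu(y)=\int h\,d\nu
\le\left(\int h^4\,d\nu\right)^{1/4}\le C\left(\frac W\lambda\right)^{1/4}.
\]
The left side is also at most one. Integrating in $x$ proves the second condition in \eqref{eq:hyp}. Clearly $1\le\Lambda\le D$.
\end{proof}

\begin{lemma}\label{lem:lower}
There is $C_2$, depending only on $M$ and $a$, such that every full window of dimension $n\ge7$ satisfies
\[
\Ent\big(C_2\sqrt{\log(2\lambda/W)},\tfrac14\big)\ge\frac n{10}.
\]
\end{lemma}

\begin{proof}
Bernstein's inequality on $M$ states that $\|\nabla f\|_\infty\le C\lambda\|f\|_\infty$ for linear combinations of eigenfunctions of frequency at most $2\lambda$; see \cite{IO}. Hence there are points $x_1,\dots,x_m$, with $m\le C\lambda^d\le Cn\lambda/W$, such that
\[
\|f\|_\infty\le2\max_i|f(x_i)|,\qquad f\in E_{\lambda,W}.
\]
Let $G=\frac1{2\sqrt n}\sum_i\gamma_iY_i$. By Lemma~\ref{lem:kernel} and fullness, $\EE\,G(x)^2\le B$ for a constant $B$. Choose $t\le C\sqrt{\log(2\lambda/W)}$ so that
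\[
2e^{-t^2/(2B)}\le\min\left\{\frac12,\frac n{20m}\right\}.
\]
\v Sid\'ak's inequality \cite{Sidak} says that a centered Gaussian vector lies in a symmetric box with probability at least the product of the marginal probabilities. Therefore
\[
\PP(\|G\|_\infty\le2t)\ge\big(1-2e^{-t^2/(2B)}\big)^m\ge e^{-n/10}.
\]
The Chernoff bounds for the chi-square distribution give
\[
\PP(\|G\|_2>1)\le e^{-0.8n},\qquad\PP(\|G\|_2\le\tfrac14)\le e^{-0.3n}.
\]
Thus $\PP(G\in\F(2t))\ge\frac12e^{-n/10}$. By Anderson's inequality, every ball of radius $\frac14$ has probability at most $e^{-0.3n}$. The balls of this radius about a maximal $\frac14$-separated subset of $\F(2t)$ cover $\F(2t)$. So this subset has at least $\frac12e^{n/5}\ge e^{n/10}$ elements.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Set
\[
\delta=\frac\varepsilon A,\qquad k=\left\lceil\frac{48}{\delta^2}\right\rceil\le\frac{49A^2}{\varepsilon^2}.
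\]

\noindent\textbf{Case 1:} $\log\Lambda<35k$. Then $\Lambda^{\varepsilon^2/(400A^2)}\le e^{4.3}<74$. Since $n\le D$ and $\log(3/\varepsilon)\le3\varepsilon^{-2}$, the theorem follows from \eqref{eq:trivial}.

\medskip
\noindent\textbf{Case 2:} $\log\Lambda\ge35k$. In this case
\begin{equation}\label{eq:large}
\kappa^{1/2}=\Lambda^{-1/8}\le72^{-k}.
\end{equation}
Take an $\varepsilon$-separated subset of $\F(A)$ and divide it by $A$. We obtain a $\delta$-separated set $\mathcal S\subset E$ whose members satisfy
\[
\|f\|_\infty\le1,\qquad\|f\|_2\le A^{-1}.
\]
For $f\in\mathcal S$, put $w_f=(2+f)^{k-1}$, so that $1\le w_f\le3^{k-1}$. By Lemma~\ref{lem:weights}, there is $\beta\in\mathcal B$ with
\begin{equation}\label{eq:beta}
\|P(1-\beta w_f)\|_2\le3^k\kappa^{1/2}.
\end{equation}
Fix $\beta\in\mathcal B$, and let $\mathcal S_\beta$ be the set of $f\in\mathcal S$ satisfying \eqref{eq:beta}. Define
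\[
p(x,u)=u-\frac{\beta(x)}k(2+u)^k,\qquad
\Phi(f)=\Pi\big[p(\cdot,f(\cdot))\big].
\]

\begin{lemma}\label{lem:sep}
If $f,f'\in\mathcal S_\beta$ are distinct, then $\|\Phi(f)-\Phi(f')\|_2\ge\delta/2$.
\end{lemma}

\begin{proof}
Since $V$ contains the constants, \eqref{eq:beta} and \eqref{eq:large} give $\int\beta w_f\,d\mu\le2$. The function $q_f=\beta(2+f)^k/k$ satisfies $0\le q_f\le3\beta w_f/k$, so $\|q_f\|_1\le6/k$. The same holds for $f'$. As $f-f'\in E$ and $\|f-f'\|_\infty\le2$,
\[
\begin{aligned}
\|f-f'\|_2^2
&=\langle\Phi(f)-\Phi(f'),f-f'\rangle+\langle q_f-q_{f'},f-f'\rangle\\
&\le\|\Phi(f)-\Phi(f')\|_2\,\|f-f'\|_2+\frac{24}k.
\end{aligned}
\]
Finally, $24/k\le\delta^2/2\le\frac12\|f-f'\|_2^2$, which proves the lemma.
\end{proof}

Define the noise level $\tau$ by $\tau^2=k^{-1}\Lambda^{1/(8k)}$. Set
\[
\widetilde p(x,u)=\exp\!\Big(-\frac{\tau^2s(x)}2\,\partial_u^2\Big)p(x,u),\qquad
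\Psi(h)=\Pi\big[\widetilde p(\cdot,h(\cdot))\big],\quad h\in E.
\]
The exponential series is finite because $p$ is a polynomial in $u$. The map $\Psi:E\to E$ is continuous. It depends on $\beta$, but not on the member of $\mathcal S_\beta$.

\begin{lemma}\label{lem:noise}
For every $f\in\mathcal S_\beta$,
\[
\EE\,\|\Psi(f+\tau g)-\Phi(f)\|_2^2\le\frac{\delta^2}{32}.
\]
\end{lemma}

\begin{proof}
Let $b_j(x)=(\partial_u^jp)(x,f(x))$. By Taylor's formula,
\[
\widetilde p\big(x,f(x)+\tau g(x)\big)
=p(x,f(x))+\sum_{j=1}^k\frac{\tau^j}{j!}\,b_j(x)\,H_j(g(x);s(x)).
\]
Since $\|\Pi h\|_2^2=\iint h(x)h(y)K(x,y)$, the identity \eqref{eq:wick} gives
\begin{equation}\label{eq:variance}
\EE\,\|\Psi(f+\tau g)-\Phi(f)\|_2^2
=\sum_{j=1}^k\frac{\tau^{2j}}{j!\,D^j}\iint b_j(x)b_j(y)K(x,y)^{j+1}.
\end{equation}

For $j=1$, we have $b_1=1-\beta w_f$ and $|b_1|\le3^k$. By Lemma~\ref{lem:V} and \eqref{eq:beta}, this term is
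\[
\tau^2\langle Tb_1,b_1\rangle\le2\cdot9^k\kappa\,\tau^2.
\]
For $2\le j\le k$, we have $|b_j|\le j!\binom kj3^k$. Moreover,
\[
\frac1{D^j}\iint|K|^{j+1}\le\frac1{D^2}\iint|K|^3\le\frac1\Lambda\le\kappa.
\]
So the $j$th term is at most $9^k\kappa\binom kj^2j!\,\tau^{2j}$. For $1\le j\le k$,
\[
j!\,\tau^{2j}\le(k\tau^2)^j\le\Lambda^{1/8}.
\]
Using $\sum_j\binom kj^2\le4^k$ and \eqref{eq:large}, we see that \eqref{eq:variance} is at most
\[
2\cdot36^k\Lambda^{-1/8}\le2^{1-k}\le\frac3{2k}\le\frac{\delta^2}{32}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to finish Case 2. For $f\in\mathcal S_\beta$, let
\[
U_f=\{h\in E:\ \|\Psi(h)-\Phi(f)\|_2<\delta/4\}.
\]
These sets are disjoint by Lemma~\ref{lem:sep}. By Lemma~\ref{lem:noise} and Markov's inequality, $\PP(f+\tau g\in U_f)\ge\frac12$. Lemma~\ref{lem:count}, with $r=A^{-1}$, gives
\[
\log\#\mathcal S_\beta\le2+\frac{Dk}{A^2}\,\Lambda^{-1/(8k)}
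\le2+49\,\varepsilon^{-2}D\,\Lambda^{-\varepsilon^2/(392A^2)}.
\]
The sets $\mathcal S_\beta$, $\beta\in\mathcal B$, cover $\mathcal S$, and $D\Lambda^{-1/4}\ge1$. Therefore, by Lemma~\ref{lem:weights},
\[
\log\#\mathcal S\le8D\Lambda^{-1/4}+49\,\varepsilon^{-2}D\,\Lambda^{-\varepsilon^2/(392A^2)}
\le57\,\varepsilon^{-2}D\,\Lambda^{-\varepsilon^2/(400A^2)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:windows}]
Theorem~\ref{thm:main} and Lemma~\ref{lem:kernel} give \eqref{eq:windows}.

\noindent\textit{(i)$\Rightarrow$(ii).}
There is $0<t\le1$ such that $tC_2\sqrt{\log(2\lambda_j/W_j)}\le A_j$ for all large $j$. Multiply the separated set of Lemma~\ref{lem:lower} by $t$. This gives $\Ent(A_j,t/4)\ge\frac1{10}\dim E_j$, so (ii) holds with $\varepsilon=\min\{t/4,1/10\}$.

\noindent\textit{(ii)$\Rightarrow$(i).}
We may assume that $\varepsilon\le1$. By \eqref{eq:windows} and fullness,
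\[
a\varepsilon^3\le C_M\exp\left(-\frac{\varepsilon^2\log(\lambda_j/W_j)}{1600A_j^2}\right)
\]
for all large $j$. Hence $\log(\lambda_j/W_j)/A_j^2$ is bounded, which is (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:phases}]
Put $A=c\sqrt{\log(\lambda/W)}$. By \eqref{eq:windows} and fullness, we can choose $c$ small and then $C$ large so that $A\ge1$ and $\Ent(A,\frac18)\le n/20$. Then $\F(A)$ has a $\frac18$-net with at most $e^{n/20}$ elements.

If $S$ violates the asserted inequality, there are unimodular $\omega_j$ such that the real and imaginary parts of
\[
f_S=n^{-1/2}\sum_{j\in S}\omega_jY_j
\]
both belong to $\F(A)$. Assign to $S$ a pair of net points approximating these two parts. If $S$ and $S'$ receive the same pair, then
\[
\frac{\#(S\triangle S')}n\le\|f_S-f_{S'}\|_2^2\le2\left(\frac14\right)^2=\frac18.
\]
A Hamming ball of radius $n/8$ has at most $2^{0.55n}$ elements. So there are at most $e^{n/10}2^{0.55n}\le2^{3n/4}$ such sets $S$.
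\end{proof}

\section{Proof of Theorem~\ref{thm:local}}\label{sec:local}

Use the height $t=x_3$ and the longitude $\phi$ as coordinates on $S^2$. The complexification of $\mathcal H_N(S^2)$ has the standard orthonormal basis $y_m(t)e^{im\phi}$, $|m|\le N$. Here $y_{-m}=y_m$ is real, $|y_m|\le\sqrt{2N+1}$, and
\[
y_m(t)=(1-t^2)^{|m|/2}Q_m(t),
\]
where $Q_m$ is a polynomial of degree $N-|m|$ with the parity of $N-m$. For $s\in\{0,1\}$, set
\[
J_s=\{m:\ |m|\le N,\ N-m\equiv s\ (\mathrm{mod}\ 2)\},\qquad n_s=\#J_s=N+1-s.
\]
Choose the signs so that $c_m:=y_m^{(s)}(0)>0$ for $m\in J_s$, and define
\begin{equation}\label{eq:basis}
u_{N,s,j}(t,\phi)=\frac1{\sqrt{n_s}}\sum_{m\in J_s}y_m(t)\,e^{im(\phi-\pi j/n_s)},\qquad0\le j<n_s.
\end{equation}
These functions are real because $J_s=-J_s$. Since $J_s$ is a progression of length $n_s$ and step $2$, the matrix $(n_s^{-1/2}e^{-i\pi mj/n_s})$ is unitary. Hence they form an orthonormal basis of $\mathcal H_N(S^2)$.

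Fix $0<\eta<1$. Since $|u_{N,s,j}|\le\sqrt{2N+1}$, we may assume that $N$ is large in terms of $\eta$. It suffices to prove that
\begin{equation}\label{eq:goal}
\Big|\sum_{m\in J_s}y_m(t)e^{im\phi}\Big|\le C_\eta\sqrt N,\qquad|t|\ge\eta.
\end{equation}
Choose $0<\theta<\frac12$ with $\theta\log(4/\eta)\le\eta^2/16$. Choose a smooth function $0\le\chi\le1$ that equals one on $[-1+\theta,1-\theta]$ and is supported in $(-1+\frac\theta2,1-\frac\theta2)$.

\medskip
\noindent\textbf{Case 1:} \textit{the terms with $|m|\ge(1-\theta)N$.}
Chebyshev's inequality for a polynomial outside $[-\frac\eta2,\frac\eta2]$ gives, for $\eta\le|t|\le1$,
\[
|Q_m(t)|\le\left(\frac4\eta\right)^{N-|m|}\max_{|t'|\le\eta/2}|Q_m(t')|.
\]
Since $|m|\ge N/2$ and $\frac{1-\eta^2}{1-\eta^2/4}\le e^{-\eta^2/2}$, it follows that
\[
|y_m(t)|\le\sqrt{2N+1}\left(\frac4\eta\right)^{\theta N}e^{-\eta^2N/8}
\le\sqrt{2N+1}\,e^{-\eta^2N/16}.
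\]
Thus the terms weighted by $1-\chi(m/N)$ contribute $O_\eta(1)$ to \eqref{eq:goal}.

\medskip
\noindent\textbf{Case 2:} \textit{the terms weighted by $\chi(m/N)$.}
Let $P_N$ be the Legendre polynomial, and put $\xi=\sqrt{1-t^2}\cos\phi$. Take the second point in the addition theorem on the equator, after differentiating once in its height when $s=1$. This gives
\[
G_s(t,\phi):=\sum_{m\in J_s}c_my_m(t)e^{im\phi}=(2N+1)\,t^sP_N^{(s)}(\xi).
\]
For $|t|\ge\eta$ we have $1-\xi^2\ge\eta^2$, so $|P_N^{(s)}(\xi)|\le C_\eta N^{s-1/2}$ by \cite[Theorem~7.32.2]{Szego}. Hence
\begin{equation}\label{eq:G}
|G_s(t,\phi)|\le C_\eta N^{s+1/2},\qquad|t|\ge\eta.
\end{equation}

With $B_j=4^{-j}\binom{2j}j$, the classical values of the associated Legendre functions at the origin are
\[
c_m^2=(2N+1)(N^2-m^2)^sB_{(N+m-s)/2}\,B_{(N-m-s)/2},\qquad m\in J_s.
\]
We have $B_j\asymp j^{-1/2}$ and $B_{j+1}/B_j=1-\frac1{2j+2}$. Therefore, for $|m|\le(1-\frac\theta4)N$, we have $c_m\asymp_\eta N^s$, and the first and second differences of $\log c_m$ along $J_s$ are $O_\eta(N^{-1})$ and $O_\eta(N^{-2})$.

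It follows that the numbers $v_m=\chi(m/N)N^s/c_m$, extended by zero, are $O_\eta(1)$ and have second differences $O_\eta(N^{-2})$. Summing by parts twice shows that $L(\phi)=\sum_{m\in J_s}v_me^{im\phi}$ satisfies
\[
|L(\phi)|\le C_\eta\min\left\{N,\frac1{N\sin^2\phi}\right\},
\qquad\text{so}\qquad\int_0^{2\pi}|L|\le C_\eta.
\]
Consequently, by \eqref{eq:G},
\[
\Big|\sum_{m\in J_s}\chi(m/N)y_m(t)e^{im\phi}\Big|
=\frac{N^{-s}}{2\pi}\left|\int_0^{2\pi}L(\psi)G_s(t,\phi-\psi)\,d\psi\right|
\le C_\eta\sqrt N.
\]
The two cases give \eqref{eq:goal}. The union of the bases \eqref{eq:basis} over $N\ge0$ is the required basis of $L^2(S^2)$.\qed

\end{document}
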